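# Partition function of the two-colour elliptic 3D lattice model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the partition function per site of the two-colour ($N=2$) member of the elliptic series of three-dimensional models of Mangazeev, Sergeev and Stroganov. The elliptic modulus is arbitrary, and the spectral parameter may be complex. The answer is a triple integral of the logarithm of an explicit polynomial. No analyticity or factorization of the free energy is assumed. An inversion inequality gives an upper bound, and exact ratios of eigenvalues of the diagonal transfer matrix give a matching lower bound. On one line of the spectral parameter the answer reduces to Onsager's integral.

## 1. Introduction

The aim of this paper is to pass from integrability to an exact solution for a 3D spin model with a temperature-like parameter. Paper [1], extending [2], constructed $N$-state elliptic weights on a checkerboard lattice. They satisfy the modified tetrahedron equations and give commuting two-layer transfer matrices. The calculation of the partition function was left open.

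The static restriction of [1] was removed in [3], and the construction was extended to theta functions of any genus in [4–6]. These papers establish commutation or exchange relations. We know of no calculation of the partition function for any of these models at a nontrivial modulus, and [6] remarks that the available result does not generalize. Free energies are known for the Zamolodchikov model [7], its $N$-state version [8] and continuous-spin analogues [9]. None of these has an elliptic modulus, and all were obtained from symmetry and factorization properties of transfer matrices.

Here we solve the model of [1] for $N=2$. The result is formula (2.12). It has free-fermion form, a feature discussed for the Zamolodchikov model in [10]. We do not treat $N>2$ or the non-static models.

We use the vertex formulation of [11], Sergeev's linear problem and its determinant [4], and the kagome transfer matrix of Korepanov [12]. Inversion relations go back to Stroganov [13]. The loop argument of Section 3 adapts one of Goncharov and Kenyon [14], and related identities at odd roots of unity appear in [15]. The new steps are the inversion inequality, its sharp solution, and the Clifford action that produces the eigenvalue ratios.

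Section 2 defines the weights and states the result. Sections 3 and 4 collect the linear problem and the symmetries of a layer. Section 5 proves the inversion inequality, and Sections 6 and 7 prove the two bounds. Section 8 concerns the dependence on the modulus. The Appendix identifies our weights with those of [1].

## 2. Weight functions and the main formula

Let $M$ and $\delta$ be the complete elliptic integrals of the first kind of moduli $m$ and $\sqrt{1-m^2}$, where $0<m<1$. The odd function $s(v)=\sqrt m\,\mathrm{sn}(iv,m)$ obeys

$$s(v+\delta)=1/s(v),\qquad s(v+2iM)=-s(v),\qquad \overline{s(v)}=-s(\bar v).\tag{2.1}$$

Take parameters $v_0,v_1,v_2$ and $v_3=u$. Put $s_{jk}=s(v_j-v_k)$, and let $c_{jk}$ be the value of $\mathrm{cn}\cdot\mathrm{dn}$ at $i(v_j-v_k)$. We need two addition formulas:

$$s_{01}s_{23}-s_{02}s_{13}+s_{03}s_{12}=s_{01}s_{02}s_{03}s_{12}s_{13}s_{23},\tag{2.2}$$

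$$P\big(s(v-v_1),s(v-v_2)\big)=0,\qquad P(g_1,g_2)=1+g_1^2g_2^2-\frac{g_1^2+g_2^2-2c_{12}g_1g_2}{s_{12}^2}.\tag{2.3}$$

We assume

$$v_1,v_2\in\mathbb R,\qquad 0<v_1-v_2<\delta,\qquad \mathrm{Im}\,v_0=-M,\qquad 0\le \mathrm{Im}\,u\le M.\tag{2.4}$$

Then $s_{12}$ is imaginary and $s_{01},s_{02}$ are positive. We exclude the *singular* values $u\equiv v_1,\,v_2,\,v_0,\,v_1+v_2-v_0$ modulo $\delta$ and $2iM$. They all lie on the boundary of the strip.

Label the cells of the cubic lattice by $\mathbf n\in\mathbb Z^3$. An edge of direction $i$ is surrounded by the cells $\mathbf n$, $\mathbf n+e_j$, $\mathbf n+e_k$, $\mathbf n+e_j+e_k$, with $j<k$. It carries a spin $\sigma=\pm1$, Pauli matrices $X,Z$, and the data

$$p^2=\frac{s_{0k}^{\nu}}{s_{jk}},\qquad q^2=-\frac{s_{0j}^{\nu}}{s_{jk}},\qquad \kappa=s_{jk},\qquad \nu=(-1)^{n_1+n_2+n_3}.\tag{2.5}$$

At a vertex, subscripts denote directions and primes denote outgoing edges. Choose the square roots so that

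$$p_1/p_2=p_1'/p_2',\qquad q_2/q_3=q_2'/q_3',\qquad q_1/p_3=q_1'/p_3'.\tag{2.6}$$

The vertex weight is

$$R(\sigma';\sigma)=\delta_{\sigma_2\sigma_3,\,\sigma_2'\sigma_3'}\;\sigma_3^{(1-\sigma_1\sigma_1')/2}\,w_{12}(\sigma_1\sigma_2)\,w_{12'}(\sigma_1\sigma_2')\,w_{1'2}(\sigma_1'\sigma_2)\,w_{1'2'}(\sigma_1'\sigma_2').\tag{2.7}$$

Each factor obeys $w(-1)/w(1)=y/(1+x)$ with $x^2+y^2=1$, and

$$\begin{gathered}x_{12}=-\frac{q_1}{q_2},\quad x_{12'}=\frac{\kappa_1q_1}{q_2'},\quad x_{1'2}=\frac{q_1'}{\kappa_2q_2},\quad x_{1'2'}=\frac{\kappa_1q_1'}{\kappa_2q_2'},\\ \frac{y_{12}}{y_{12'}}=-\frac{p_1}{q_3},\qquad \frac{y_{1'2'}}{y_{1'2}}=\frac{\kappa_3q_3}{p_1'},\qquad \frac{y_{1'2'}}{y_{12'}}=\frac{\kappa_3p_3'}{\kappa_2p_2'}.\end{gathered}\tag{2.8}$$

For the data (2.5), with $\nu$ taken on the incoming edges,

$$x_{12}^2=x_{1'2'}^{-2}=(s_{02}/s_{01})^{\nu}\,s_{13}/s_{23},\qquad x_{12'}^2=x_{1'2}^{-2}=(s_{01}s_{02})^{\nu}s_{13}s_{23}.\tag{2.9}$$

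By (2.2), the second line of (2.8) is consistent with $x^2+y^2=1$, and the $y$'s vanish only at singular $u$. For arbitrary nearby incoming data, (2.6) and (2.8) determine the outgoing data analytically.

The sign changes $p\to-p$ and $q\to-q$ are conjugations by $Z$ and $X$ on the edge. This defines $R$ for every choice of roots, and the choice does not affect the quantities we calculate.

The matrix $R$ commutes with $X_1X_2$, $Z_2Z_3$ and $Z_1X_3$, so it splits into $2\times2$ blocks. When $w(1)w(-1)=1$, these blocks give

$$|\det R|^{1/8}=2\,\big|x_{12'}/(y_{12'}\,y_{1'2})\big|^{1/2}.\tag{2.10}$$

From now on we rescale $R$ so that $|\det R|=1$. Formula (2.10) converts the result to any other normalization.

The weights are complex, so a particular boundary condition may cause cancellations. We therefore use two quantities.

- $Z_n$, for even $n$, is the largest modulus of the partition function of an $n\times n\times n$ cube, taken over all fixed boundary spins.
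- $\rho(U)$ is the spectral radius of the diagonal transfer matrix. A section perpendicular to $(1,1,1)$ is a kagome lattice, which we close with periods $2L(e_1-e_3)$ and $L(e_2-e_3)$, for even $L$. Then $U$ is the product of the $4L^2$ matrices $R$ of two consecutive sections, followed by the shift $-2e_3$.

Define, with sums over cyclic permutations $(i,j,k)$ of $(1,2,3)$,

$$\Delta=1-g_1^2g_2^2g_3^2-\sum\frac{g_k^2-g_i^2g_j^2}{s_{ki}^2s_{kj}^2}+2\sum\frac{c_{ij}\,g_ig_j\,(1-g_k^2)}{s_{ij}^2\,s_{ki}s_{kj}}.\tag{2.11}$$

Let $\langle\cdot\rangle$ denote the average over $|g_j|=1$. **Our main result is that, under (2.4) and for every nonsingular $u$,**

$$\boxed{\ \lim_{n\to\infty}\frac{\ln Z_n}{n^3}=\lim_{L\to\infty}\frac{\ln\rho(U)}{4L^2}=f,\qquad f=\frac14\big\langle\ln|\Delta(g_1,g_2,g_3)|\big\rangle.\ }\tag{2.12}$$

In particular $f$ does not depend on $v_0$, which is the parameter $\eta$ of [1].

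## 3. Linear problem and its determinants

To every edge attach the following equation, called its *row*:

$$\psi_{\mathbf n}+pX\,\psi_{\mathbf n+e_j}+qZ\,\psi_{\mathbf n+e_k}+\kappa pq\,XZ\,\psi_{\mathbf n+e_j+e_k}=0.\tag{3.1}$$

Let a tilde change the signs of $X$, $Z$ and $XZ$. Two different entries $A,B$ of a row obey $\tilde AB+\tilde BA=0$, and $\tilde AA$ is a number. These numbers form the *classical row* $(1,-p^2,-q^2,\kappa^2p^2q^2)$. By (2.2), the classical rows of the data (2.5) are solved for every $v$ by

$$\psi_{\mathbf n}(v)=s(v-v_0)^{(1+\nu)/2}\prod_{j=1}^3 s(v-v_j)^{n_j}.\tag{3.2}$$

The three incoming rows at a vertex contain one inner cell and six outer cells. Eliminating the inner cell leaves two relations, and the same is true of the outgoing rows. We use two published facts ([4], Section 2.2; [5], Propositions 1 and 2).

1. Conjugation by $R$ turns the two incoming relations into left linear combinations of the two outgoing ones. The classical rows are equivalent in the same sense.
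2. For four lines whose crossings carry rows (3.1), the two sequences of four triangle moves that reverse the arrangement give proportional products of matrices $R$. This is the modified tetrahedron equation.

In our conventions the first fact can be checked directly. Let superscripts mark flipped spins. Then (2.7) gives

$$\begin{aligned}(q_1\sigma_1-q_2\sigma_2)R^{(1)}&=(p_1/q_3')\,\sigma_3'\,(q_2'\sigma_2'-\kappa_1q_1\sigma_1)R,\\ (\kappa_1q_1'\sigma_1'+\kappa_2q_2'\sigma_2')R^{(1')}&=(\kappa_3q_3'/p_1')\,\sigma_3'\,(\kappa_2q_2\sigma_2-q_1'\sigma_1')R,\\ (\kappa_1q_1'\sigma_1'+\kappa_2q_2'\sigma_2')R^{(2'3')}&=(\kappa_3p_3'/p_2')\,(q_2'\sigma_2'-\kappa_1q_1\sigma_1)R.\end{aligned}\tag{3.3}$$

Together with the three conserved operators, these equations fix $R$ up to a factor. Comparing coefficients in the relation free of $\psi_{\mathbf n+e_1+e_2}$, and in the one free of $\psi_{\mathbf n+e_3}$, gives exactly (2.6), (3.3) and their consequences.

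A section of the lattice defines a bipartite graph whose vertices are rows and cells. Let $\mathbf K$ be its operator matrix and $K$ the classical one. Different rows commute, so determinants and permanents are defined. For square matrices,

$$\mathrm{per}\,\tilde{\mathbf K}\cdot\det\mathbf K=\det\tilde{\mathbf K}\cdot\mathrm{per}\,\mathbf K=\det K.\tag{3.4}$$

Indeed, each term on the left is a pair of matchings. Exchanging them along a loop of length $2l$ gives $(-1)^{l-1}$ from the permutation and $(-1)^l$ from the operators. Only coinciding matchings survive.

Call a section *real* if the alternating product of classical entries around each face is negative. This is Kasteleyn's condition. On a disc, with any boundary cells deleted, it makes the phases of all terms of $\det K$ equal. Then $(\mathrm{per}\,\mathbf K)^\dagger$ equals $\det\tilde{\mathbf K}$ up to a phase, and

$$\|\mathrm{per}\,\mathbf K\|^2=|\det K|.\tag{3.5}$$

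Horizontal sections are real, since their face products are $(s_{12}^2s_{0j}^{\pm2})^{\pm1}$ with $j=1,2$. Their Bloch determinant, for a cell of two rows, is $P$.

We also use the theorem of [16] that the spectral curve of a periodic real section is a Harnack curve. It meets each torus of fixed moduli in at most two points, and its real ovals map onto the boundary of its amoeba.

On a torus introduce Bloch multipliers and write $\det\mathbf K=\sum_h D_h\alpha^{h_1}\beta^{h_2}$. Expand $\mathrm{per}\,\tilde{\mathbf K}$ with coefficients $\tilde D_h$ in the same way. Place $h=0$ at a corner of the Newton polygon, so that $d=\tilde D_0D_0$ is a nonzero number by (3.4).

In $\tilde D_hD_{h'}$ the terms with a contractible loop cancel. The remaining loops are parallel, and their number is even exactly when $h\equiv h'$ modulo 2. Exchanging all of them gives $\tilde D_hD_{h'}=\epsilon(h-h')\tilde D_{h'}D_h$, where $\epsilon=1$ on even vectors and $\epsilon=-1$ otherwise.

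Hence $H_h=D_0^{-1}D_h$ obeys $H_hH_{h'}=\epsilon(h)\tilde D_hD_{h'}/d$. It follows that the operators

$$\hat H_h=H_h\otimes X^{h_1}Z^{h_2},$$

with one auxiliary spin, commute. Let $\hat H^{ab}(\alpha,\beta)$ be the part of $\sum_h\hat H_h\alpha^{h_1}\beta^{h_2}$ with $h\equiv(a,b)$ modulo 2. Then (3.4) becomes

$$(\hat H^{00})^2-(\hat H^{10})^2-(\hat H^{01})^2+(\hat H^{11})^2=\det K(\alpha^2,\beta^2)/d.\tag{3.6}$$

For a real section $D_h^\dagger$ is proportional to $\tilde D_h$, so the $\hat H_h$ are normal.

Triangle moves preserve the $H_h$. To see this, let $D_{ab}$ be the minor of the three incoming rows on the inner cell and the outer cells $a,b$. Then $\sum_bD_{ab}\psi_b=0$ is the relation free of $\psi_a$, which is unique up to a left factor. Fact 1 gives $RD_{ab}R^{-1}=G_aD'_{ab}$.

For neighbouring outer cells $D'_{ab}=-D'_{ba}$ is an invertible monomial, so all the $G_a$ coincide. By Laplace's expansion the whole determinant acquires only a left factor, which cancels in $H_h$.

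## 4. Symmetry properties of a layer

Take a horizontal layer of $n\times n$ vertices. Fixing its $4n$ lateral boundary spins gives an operator on the vertical spins. Let $S(u)$ be the set of all these operators, and let $S(u)^{-1}$ be the set built in the same way from $R^{-1}$.

A product of sets means the set of all products, and the norm of a set is the largest operator norm in it. Layers of the two parities are denoted by the same letter. Below, $C$ denotes constants independent of $n$.

Three changes of the data have no effect on norms of products.

- Signs of roots on lateral edges only permute a set, up to phases.
- Multiplying $(p_2,p_3)$, $(p_1,q_3)$ or $(q_1,q_2)$ by a constant leaves $R$ unchanged.
- Reversing $\kappa_1,\kappa_2$ together with $q_1',q_2',p_3',q_3'$ leaves $R$ unchanged. So reversing $\kappa_1,\kappa_2$ alone multiplies a layer by the product of $XZ$ over all vertical edges. This product passes through any layer, because $R$ commutes with $Z_2Z_3$ and $Z_1X_3$.

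We write $\simeq$ for equality up to these changes.

By fact 1, the function $R^{-1}(\sigma;\sigma')$ satisfies (3.3) with the three left-hand factors replaced by

$$q_1\sigma_1+q_2\sigma_2,\qquad \kappa_2q_2'\sigma_2'-\kappa_1q_1'\sigma_1',\qquad \kappa_1q_1'\sigma_1'-\kappa_2q_2'\sigma_2'.$$

Each of the following substitutions, applied to primed and unprimed data alike, turns (3.3) into these equations.

(i) Reverse the signs of $\kappa_1,\kappa_2,\kappa_3,p_1,q_1,p_2$.

(ii) Put $q_1\to1/q_1$, $q_2\to-1/q_2$, and $p_j\to\kappa_jp_j$, $\kappa_j\to-1/\kappa_j$ for $j=1,2$. Also interchange the incoming and outgoing vertical edges.

Complex conjugation followed by (i) takes the data at $u$ to the data at $\bar u$, with all $p^2,q^2$ multiplied by $-1$. A rescaling removes this factor. It also restores the vertical roots, if $p_3$ and $q_3$ are each chosen with a constant phase. Therefore $S(u)^\dagger\simeq S(\bar u)^{-1}$.

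Substitution (ii) gives the data at $u+\delta$, with $\kappa_1,\kappa_2$ reversed, and replaces each $x$ by $\pm1/x$. By (2.10) the normalization changes by $|x_{12'}/x_{1'2}|^{1/2}$ per vertex. With (2.9) this gives $S(u+\delta)\simeq|s_{13}s_{23}|^{n^2/2}S(u)^{-1}$.

For $T(u)=|s_{13}s_{23}|^{n^2/4}S(u)$ we obtain

$$\begin{gathered}T(u+\delta)\simeq|s_{13}s_{23}|^{n^2/4}S(u)^{-1},\qquad T(u)^\dagger\simeq T(\bar u+\delta),\\ T(u+2\delta)\simeq T(u+2iM)\simeq T(u).\end{gathered}\tag{4.1}$$

Finally, let the planes of two adjacent layers cross outside the layers. Their intersection is an extra edge with data of the form (2.5). Reversing a plane only shifts its parameter by $\delta$, so all triangle moves preserve this form.

Applying fact 2 at each of the $n^2$ vertices exchanges the two layers. The cost is two products of $2n$ matrices $R$, which act only on the lateral spins and the extra edge. All determinants have modulus one, so the scalar factor is a phase. Thus, whenever these extra matrices are nonsingular,

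$$\|\cdots T(u)T(u')\cdots\|\le C^n\,\|\cdots T(u')T(u)\cdots\|.\tag{4.2}$$

## 5. Inversion inequality

We now prove, for each nonsingular $u$,

$$\|T(u)T(u+\delta)\|\le e^{n^2\mu(u)+o(n^2)},\qquad \mu(u)=\tfrac12\big\langle\ln|s_{13}s_{23}\,P(g_1/s_{31},g_2/s_{32})|\big\rangle.\tag{5.1}$$

Note that $\mu(u+\delta)=\mu(\bar u)=\mu(u)$, by (2.1) and the identity $P(g_1^{-1},g_2^{-1})=P(g_1,g_2)/(g_1g_2)^2$. Put $\lambda=\mu-\frac12\ln|s_{13}s_{23}|$.

Regard the layer as one operator $\mathbf R$ on the vertical spins and $2n$ lateral spins. The elements of $S(u)S(u)^{-1}$ are lateral matrix elements of $\mathbf R\Gamma\mathbf R^{-1}$, where $\Gamma$ is a lateral matrix unit. By (4.1) it suffices to show that $\|\mathbf R\Gamma\mathbf R^{-1}\|\le e^{n^2\lambda+o(n^2)}$ for every lateral Pauli monomial $\Gamma$.

Apply the matrices $R$ one at a time. At each stage the current lateral edges $1,\dots,2n$ separate the cells $r=0,\dots,2n$ of a staircase above the layer. One step replaces a cell SW by a cell NE and keeps its neighbours NW and SE. These four cells surround an outgoing vertical edge, whose row has entries $\mathbf K_r$. Put $\chi_r=s_{31}^{n_1}s_{32}^{n_2}$, where $n_1,n_2$ are the coordinates of the cell $r$.

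We use two families of lateral operators. The first is the solution $\Psi_r$ of the lateral rows that vanishes below the layer. The second consists of the coefficients $t_r$ of the upper cells in the single relation that remains when the intermediate lower cells are eliminated. From (3.1), and from (3.2) at $v=u+\delta$ and $v=u$,

$$\Psi_r=\chi_r^{-1/2}\,a_r\,X_1\cdots X_r,\qquad t_r=\chi_r^{-1/2}\,X_1\cdots X_r\,(b_rZ_r+b_r'Z_{r+1}).\tag{5.2}$$

The moduli of $a_r,b_r,b_r'$ lie between $C^{-1}$ and $C$, and the terms with $Z_0$ and $Z_{2n+1}$ are absent. The $\Psi_r$ commute, the $t_r$ anticommute, and all their squares are numbers. By fact 1, one step acts as

$$\begin{aligned}\Psi_{\rm SW}&\to-\mathbf K_{\rm SW}^{-1}\big(\mathbf K_{\rm NW}\Psi_{\rm NW}+\mathbf K_{\rm SE}\Psi_{\rm SE}+\mathbf K_{\rm NE}\Psi_{\rm NE}\big),\\ t_r&\to t_r-t_{\rm NE}\,\mathbf K_{\rm NE}^{-1}\mathbf K_r\qquad(r={\rm NW,SW,SE}).\end{aligned}\tag{5.3}$$

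Here $t_{\rm SW}=0$ on the right, and all other members of both families are fixed.

Solve (5.2) for $Z_r$ and substitute it into $\Gamma$ successively for $r=1,2,\dots$. Each substitution at most doubles the number of terms. So $\Gamma$ is a combination of products

$$\prod_{r\in I}\chi_r^{1/2}\Psi_r\cdot\prod_{r\in I'}\chi_r^{1/2}t_r,$$

with coefficients whose moduli sum to at most $C^n$. It remains to bound each of the two products, after conjugation, by $e^{n^2\lambda/2+o(n^2)}$.

View the factors of a product as particles. By (5.3) their number never increases, and it drops by two when two of them meet. Divide the layer into $l\times l$ blocks and apply the steps block by block. Given the occupations of the two staircases bounding a block, we obtain an operator on its vertical spins.

Suppose the particle number is conserved in the block. Then every vertex contributes one entry of its row, every cell is used once, and the $t$-particles keep their order. The operator is therefore a permanent of the rows of the block, with some boundary cells deleted. Up to signs, its entries in the two cases are

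$$\mathbf K_{\rm SW}^{-1}\mathbf K_r\,(\chi_{\rm SW}/\chi_r)^{1/2}\qquad\text{and}\qquad \mathbf K_{\rm NE}^{-1}\mathbf K_r\,(\chi_r/\chi_{\rm NE})^{1/2}.$$

By (3.5), the square of its norm is the modulus of a minor of a periodic classical matrix. The Bloch determinants of the two matrices are $P(g_1/s_{31},g_2/s_{32})$ and $P(g_1s_{31},g_2s_{32})/(s_{31}s_{32})^2$. Both have average logarithm $2\lambda$.

After padding with an identity matrix, the minor differs from the periodic matrix by a bounded perturbation of rank $O(l)$. Interlacing of singular values bounds it by $e^{l^2(\lambda+o(1))}$, uniformly in the deleted cells.

The particle number can drop in at most $n$ blocks, and each of them costs at most $C^{l^2}$. There are at most $2^{2l+1}$ outgoing occupations per block. The logarithm of the total norm is thus at most

$$\tfrac12n^2\big(\lambda+o_l(1)\big)+O(n^2/l)+O(nl^2).$$

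Letting $n\to\infty$ and then $l\to\infty$ proves (5.1).

## 6. Upper bound

We first describe the zeros of $\Delta$. For arbitrary $v,v^*$ put

$$g_j=s(v-v_j)/s(v^*-v_j),\qquad j=1,2,3.\tag{6.1}$$

Then $\Delta(g)=0$. To prove this, note that

$$\Delta(g_1,g_2,0)=P(g_1/s_{31},g_2/s_{32}),\qquad \Delta(g^{-1})=-\Delta(g)/(g_1g_2g_3)^2.\tag{6.2}$$

As a function of $v$, $\Delta$ is elliptic with periods $2\delta$ and $2iM$. By (6.2), its cyclic versions and (2.3), it has at most simple poles at the three points $v_j+\delta$. It vanishes at $v_1,v_2,v_3$ and $v^*$, so it is identically zero.

Fix generic $g_1,g_2$ and put $A(u)=s_{13}s_{23}P(g_1/s_{31},g_2/s_{32})$. This elliptic function has four poles. Its four zeros are the points $v$ for which the first two equations (6.1) have a solution $v^*$. The pairs $(v,v^*)$ and $(v^*+\delta,v+\delta)$ give the same $g$. So the four solutions give the two roots $g_3$ of $\Delta$, each twice.

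For $|g_1|=|g_2|=1$ the Harnack property forces $v^*\equiv\bar v$. The zeros of $A$ are then $r_j$ and $\bar r_j+\delta$, for $j=1,2$, with $0<\mathrm{Im}\,r_j<M$. The two roots are

$$z_j(u)=\pm\, s(r_j-u)/s(\bar r_j-u).$$

By (2.1), $|z_j|=1$ on both sides of the strip and on the lines $\mathrm{Re}(u-r_j)=\pm\delta/2$. By the maximum principle, $|z_j|<1$ inside the strip exactly when $|\mathrm{Re}(u-r_j)|<\delta/2$ modulo $2\delta$. Also $|z_j(\bar u)|=|z_j(u+\delta)|=|z_j(u)|^{-1}$.

Put $F=f+\frac14\ln|s_{13}s_{23}|$. Jensen's formula gives

$$4F(u)=\Big\langle\ln|A(u)|+\sum_j\ln^+|z_j(u)|^{-1}\Big\rangle.\tag{6.3}$$

If $u$ lies on a side of the strip, then $F=\mu/2$. There $\|T(u)\|^2=\|T(u+\delta)T(u)\|$ by (4.1), and (5.1) gives $\|T(u)\|\le e^{n^2F+o(n^2)}$.

Now let $u$ be interior. Consider the rectangle

$$Q:\quad |\mathrm{Re}(v-u)|<\delta/2,\quad 0<\mathrm{Im}\,v<M,$$

and put $v'=u+\bar u+\delta-v$. The function $G_n(v)=\ln\|T(v')T(v)\|$ is subharmonic in $Q$, because the weights are locally holomorphic up to phases. It is bounded above by $Cn^2$ times a function with finitely many logarithmic singularities on $\partial Q$. By (4.1), $G_n(u)=2\ln\|T(u)\|$.

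At all but finitely many points of $\partial Q$,

$$G_n(v)\le\tfrac12n^2\big(\mu(v)+\mu(v')\big)+o(n^2).\tag{6.4}$$

On the horizontal sides this was just shown for each factor. On the vertical sides $v'\equiv\bar v$, and (4.1) and (4.2) give

$$e^{2G_n}=\|T(\bar v+\delta)T(v+\delta)T(\bar v)T(v)\|\le C^n\,\|T(\bar v+\delta)T(\bar v)\|\,\|T(v+\delta)T(v)\|,$$

to which (5.1) applies. Let $\omega$ be the harmonic measure of $Q$ at $u$. Subharmonicity and Fatou's lemma give

$$\limsup_{n\to\infty} n^{-2}\ln\|T(u)\|\le\tfrac14\int_{\partial Q}\big(\mu(v)+\mu(v')\big)\,d\omega.\tag{6.5}$$

The right side equals $F(u)$. To see this, put

$$\Phi(v)=\ln|A(v)|-\sum_{j:\ |z_j(u)|<1}\ln|z_j(v)|.$$

Dividing by $z_j$ moves the zeros $r_j,\ \bar r_j+\delta$ to $r_j+\delta,\ \bar r_j$. This is done exactly when $r_j\in Q$. Hence $\Phi(v)+\Phi(v')$ is harmonic in $Q$.

On $\partial Q$ we have $|z_j(v)z_j(v')|=1$, so the boundary values are $\ln|A(v)A(v')|$. Apply Poisson's formula at $u$ and average over $g_1,g_2$. By (6.3) the result is $8F(u)=2\int(\mu(v)+\mu(v'))\,d\omega$, as required.

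This formula also shows that $F(u+\delta)=F(u)$. By (4.1), both $\|S(u)\|$ and $\|S(u)^{-1}\|$ are therefore at most $e^{n^2f+o(n^2)}$. Let $Z_n^-$ be the analogue of $Z_n$ built from $R^{-1}$. Multiplying $n$ layers gives

$$Z_n,\ Z_n^-\le e^{n^3f+o(n^3)}.\tag{6.6}$$

## 7. Exact eigenvalue ratios and the lower bound

We first take a generic real $u$ with $v_2-\delta<u<v_1-\delta$, and choose roots that depend only on direction and parity. The face products of the kagome section are

$$(s_{02}/s_{01})^\nu s_{13}/s_{23},\qquad (s_{03}/s_{02})^\nu s_{12}/s_{13},\qquad -(s_{01}/s_{03})^\nu s_{23}/s_{12},$$

and their inverses. They are negative, so the section is real.

The classical Bloch determinant of the unit cell is a cubic containing all six monomials $g_i^2g_j$. By (3.2) it vanishes on the curve $\big(s(v-v_1):s(v-v_2):s(v-v_3)\big)$. This curve is a smooth cubic, since the three functions span a complete linear system of degree three.

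The determinant $E(\alpha,\beta)$ of the $L\times L$ torus is a product of distinct translates of this cubic, so it is irreducible. On our torus, which is twice as long, the right side of (3.6) is $E(\alpha,\beta^2)E(-\alpha,\beta^2)$ up to a monomial factor.

**An invariant subspace.** Let $\tau$ be the translation by $L(e_1-e_3)$. Let $J$ be the product of the operators $Z_1$ and $X_3$ along one line of the section parallel to $e_1-e_3$. Conjugation by $J$ changes $\beta$ to $-\beta$. So $\tau J$ maps $\hat H_h$ to $(-1)^{h_2}\hat H_h$ and permutes the joint eigenspaces of these commuting normal operators.

The operator $\tau$ exchanges the two halves of the torus, and $J=J_0\otimes J_0$ with $J_0^2=1$. Hence $\mathrm{Tr}\,\tau J\neq0$, and some joint eigenspace $W$ is mapped to itself.

On $W$ we have $\hat H^{01}=\hat H^{11}=0$. By (3.6) and unique factorization, $\hat H^{00}+\hat H^{10}$ is then $E(\pm\alpha,\beta^2)$ up to a monomial. Consequently all four operators $\hat H^{ab}$ vanish on $W$ at every point where

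$$E(\alpha,\beta^2)=E(-\alpha,\beta^2)=0.\tag{7.1}$$

Since $U$ commutes with the $\hat H_h$, it preserves $W$.

Points (7.1) arise from pairs $\pi=(v,v^*)$ for which the numbers (6.1) satisfy

$$g_1/g_3=a,\qquad g_2/g_3=b,\qquad a^L=-1,\qquad b^L=1.$$

Take the $L^2/2$ momenta $(a,b)$ with $\mathrm{Im}\,a>0$. For each of them $\Delta(ag_3,bg_3,g_3)$ is a cubic in $z=g_3^2$, with extreme coefficients of modulus one.

By Section 6, for $(a,b)$ outside an algebraic curve the three roots are distinct, and each comes from two pairs $(v,v^*)$ and $(v^*+\delta,v+\delta)$. We may also require that all the Bloch vectors involved have finite nonzero components and that $v^*\not\equiv v+\delta$. Discard the $O(L)$ exceptional momenta. Each remaining momentum gives six pairs $\pi$, with roots $z_\pi$.

**A Clifford action.** Let $\xi$ be an infinitesimal variation of all the data $p,q,\kappa$ of the section, odd under $\tau$. Two steps of the evolution, followed by the shift, act on $\xi$ by a linear map $\varphi$. Let $B_h(\xi)$ be the derivative of $\hat H_h$ along $\xi$, compressed to $W$. Differentiating the conservation of $\hat H_h$ gives

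$$UB_h(\xi)U^{-1}=B_h(\varphi\xi).\tag{7.2}$$

The space $W$ deforms analytically to an invariant subspace of the perturbed commuting family. On it the second-order terms of the commutators show that the $B_h(\xi)$ commute for fixed $\xi$.

Let $B^{ab}_\pi(\xi)$ be the compressed derivative of $\hat H^{ab}$ at the point (7.1) given by $\pi$. At this point $K$ has corank exactly two, by the Harnack property and the smoothness of the cubic. Its right null vectors are $\psi(v),\psi(v^*)$, and we denote the left ones by $\phi(v),\phi(v^*)$. The second-order term of (3.6) is

$$(B_\pi^{00})^2-(B_\pi^{10})^2-(B_\pi^{01})^2+(B_\pi^{11})^2=C_\pi\,\ell_\pi(\xi)\,\ell_\pi^*(\xi),\qquad C_\pi\ne0,\tag{7.3}$$

where $\ell_\pi=\phi(v^*)\,\partial_\xi K\,\psi(v)$ and $\ell_\pi^*=\phi(v)\,\partial_\xi K\,\psi(v^*)$. The two diagonal pairings vanish because $\xi$ is odd.

Triangle moves preserve these pairings, since they give equivalent classical systems. Two steps and the shift multiply $\psi(v)$ by $s(v-u)^2$. They multiply $\phi(v)$ by the inverse factor. Indeed, for translation-invariant variations $\phi(v)\,\partial K\,\psi(v)$ is proportional to the variation of the conserved cubic. Thus $\ell_\pi$ and $\ell_\pi^*$ are eigenfunctionals of $\varphi$, with eigenvalues $z_\pi^{\pm1}$.

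All these functionals are linearly independent. They have different momenta or different eigenvalues, except for the two pairs belonging to one root. For those two, proportionality would make $\psi(v)$ and $\psi(v^*+\delta)$ proportional on the four cells of a row. This would force $v^*\equiv v+\delta$.

Introduce mutually anticommuting auxiliary matrices $\gamma_\pi^{ab}$ whose squares are the signs in (7.3). Put

$$\mathcal D(\xi)=\sum_{\pi,a,b}B_\pi^{ab}(\xi)\otimes\gamma_\pi^{ab}.\qquad\text{Then}\qquad \mathcal D(\xi)^2=\sum_\pi C_\pi\,\ell_\pi(\xi)\,\ell_\pi^*(\xi).$$

Choose vectors $\xi_\pi,\xi_\pi^*$ dual to these functionals in the generalized eigenspaces of $\varphi$. The operators $\mathcal D(\xi_\pi)$ and $\mathcal D(\xi_\pi^*)$ obey canonical anticommutation relations. A product containing one of the two for each $\pi$ is therefore nonzero. By (7.2) it is a generalized eigenvector of conjugation by $U$. We conclude that

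$$\prod_\pi z_\pi^{\pm1}\ \text{ is a ratio of two eigenvalues of }U,\text{ for every choice of signs.}\tag{7.4}$$

For fixed $L$, this holds on a real interval of $u$. It states that the characteristic polynomial of $U\otimes U^{-1}$ vanishes at certain algebraic functions. It therefore continues analytically to every nonsingular $u$.

Choose the signs in (7.4) that maximize the modulus. Each root occurs twice, and the sums over momenta are Riemann sums of a continuous function. Jensen's formula and (6.2) give

$$\ln\big(\rho(U)\rho(U^{-1})\big)\ge 2\sum_{(a,b)}\sum_{z}\big|\ln|z|\big|=2L^2\langle\ln|\Delta|\rangle+o(L^2)=8L^2f+o(L^2).\tag{7.5}$$

To finish, cut the lattice representing a high power of $U$ into $n\times n\times n$ cubes, and sum over the spins on the cuts. This gives

$$\limsup_{L\to\infty}\frac{\ln\rho(U)}{4L^2}\le\frac{\ln Z_n+3n^2\ln2}{n^3},$$

and the same inequality for $U^{-1}$ and $Z_n^-$. By (6.6), each of the two growth rates is at most $f$. By (7.5), their sum is at least $2f$. So both equal $f$, and then $n^{-3}\ln Z_n\ge f-3\ln2/n$. Together with (6.6) this proves (2.12).

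## 8. Dependence on the modulus

Let $\mathrm{Im}\,u=M$. Then $|z_j|=1$, and $4f=\langle\ln|P(g_1/s_{31},g_2/s_{32})|\rangle$. The point $(1/s_{31},1/s_{32})$ lies on the compact oval of $P=0$. This oval bounds the hole of the amoeba, and the average of $\ln|P/(g_1g_2)|$ is constant on that hole. With $t=|s_{12}|$ we obtain

$$f=\frac14\int_0^{2\pi}\!\!\int_0^{2\pi}\frac{d\theta\,d\theta'}{4\pi^2}\,\ln\frac{2\,(c_{12}-t^2\cos\theta-\cos\theta')}{t^2}-\frac14\ln|s_{13}s_{23}|,\tag{8.1}$$

$$c_{12}^2=(1+t^2)^2+t^2(1-m)^2/m.$$

The double integral is Onsager's. At fixed $t$ it has a singular part proportional to $(1-m)^2\ln(1-m)$ as $m\to1$, which is the trigonometric limit of the weights. So on this line the modulus enters the free energy as a temperature does.

## Appendix. Transition to the weights of paper [1]

We use the notation of [1] with $N=2$ and $x_3=x_4=x_7=x_8=1$. Its Body-Centered-Cube weight (2.14) is a sum over a central spin of a product of four $w$ functions. Write $\Phi(h+\sigma)=\Phi(h)\Phi(\sigma)(-1)^{h\sigma}$. The factors $\Phi$ then cancel in the bulk.

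Attach a vertex to each face $(f,b,d,h)$ between two cubes. Let $\sigma_1,\sigma_1'$ be the two central spins, and put

$$\sigma_2=(-1)^{d+h},\qquad \sigma_2'=(-1)^{f+b},\qquad \sigma_3=(-1)^{h+b},\qquad \sigma_3'=(-1)^{d+f}.$$

The four $w$ functions adjacent to this face form (2.7). When the first cube has the weight $W$, its parameters in the notation of [1] give

$$x:=x_{12}=1/x_1,\qquad x':=x_{12'}=1/x_6,\qquad y_{12}=x_{13}/x_1,\qquad y_{12'}=x_{67}/x_6.$$

When the first cube has the weight $\overline W$, the barred parameters appear. In both cases the relations of [1] between barred and unbarred parameters give

$$x_{1'2'}=1/x,\qquad x_{1'2}=-1/x',\qquad y_{1'2'}=iy_{12}/x,\qquad y_{1'2}=iy_{12'}/x'.$$

The elliptic parameterization of [1] reproduces (2.9), with $\nu=1$ for $W$, under the substitution

$$u_1=i(u-v_1),\qquad u_2=i(v_2+\delta-u),\qquad \eta=i(v_0-v_1).$$

Thus (2.4) contains the real regime of the Appendix of [1], and extends it to complex $u_1$ at fixed $u_1+u_2$.

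It remains to match the signs. Put $Y=y_{12}/y_{12'}$. Equations (2.6) and (2.8) are equivalent to three sets of relations, one for each plane through the vertex:

$$\frac{a}{b}=A,\qquad \frac{\kappa_b\,b'}{\kappa_a\,a'}=\varepsilon A,\qquad \frac{\kappa_a\,a}{b'}=B,\qquad \frac{\kappa_b\,b}{a'}=\varepsilon B.$$

Here $\kappa_a,\kappa_b$ belong to the edges carrying $a,b$, and $(a,b;A,B,\varepsilon)$ takes the values

$$(p_2,p_3;\ iY/x,\ iYx',\ 1),\qquad (p_1,q_3;\ -Y,\ Yx'/x,\ 1),\qquad (q_1,q_2;\ -x,\ x',\ -1).$$

In a lattice plane these relations prescribe the ratio of the data on any two edges meeting at a corner. The ratios are consistent around a vertex. They are also consistent around a square, because diagonally opposite vertices of the checkerboard have equal $A$ and $B$. So in any box the signs of $p,q$ can be chosen to reproduce the weights of [1] exactly. The two formulations differ only by boundary factors of order $e^{O(n^2)}$.

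## References

1. V.V. Mangazeev, S.M. Sergeev, Yu.G. Stroganov, *New series of 3D lattice integrable models*, hep-th/9311020.
2. V.V. Mangazeev, Yu.G. Stroganov, *Elliptic solution for modified tetrahedron equations*, hep-th/9305145.
3. H.E. Boos, V.V. Mangazeev, S.M. Sergeev, *Modified tetrahedron equations and related 3D integrable models*, hep-th/9407146.
4. S.M. Sergeev, *Quantum 2+1 evolution model*, solv-int/9811003.
5. G. von Gehlen, S. Pakuliak, S. Sergeev, *The modified tetrahedron equation and its solutions*, nlin/0303043.
6. G. von Gehlen, S. Pakuliak, S. Sergeev, *Theta function parameterization and fusion for 3-D integrable Boltzmann weights*, nlin/0305031.
7. R.J. Baxter, Physica D 18 (1986) 321.
8. R.J. Baxter, V.V. Bazhanov, Physica A 194 (1993) 390.
9. V.V. Bazhanov, R.M. Kashaev, V.V. Mangazeev, S.M. Sergeev, arXiv:2512.23338.
10. R.J. Baxter, G.R.W. Quispel, J. Stat. Phys. 58 (1990) 411.
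11. S.M. Sergeev, V.V. Mangazeev, Yu.G. Stroganov, J. Stat. Phys. 82 (1996) 31.
12. I.G. Korepanov, solv-int/9701016.
13. Yu.G. Stroganov, Phys. Lett. A 74 (1979) 116.
14. A.B. Goncharov, R. Kenyon, Ann. Sci. Éc. Norm. Supér. 46 (2013) 747.
15. R. Inoue, A. Kuniba, Y. Terashima, J. Yagi, arXiv:2609.27740.
16. R. Kenyon, A. Okounkov, S. Sheffield, Ann. of Math. 163 (2006) 1019.
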